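\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dmu}{\,\mu(\mathrm{d}\theta)}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\TV}{d_{\mathrm{TV}}}
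\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Ergodicity with sharp rates for stochastic Volterra equations\\ with power-law memory and their Markovian lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamaguchi recently proved exponential weak ergodicity for Markovian lifts of stochastic Volterra equations (SVEs) with uniformly elliptic noise and exponentially decaying kernels. We remove the exponential decay and strengthen the mode of convergence. For kernels of order $t^{-\beta}$ with $\beta>3/2$ and dissipative Lipschitz coefficients, the lift has a unique invariant probability measure, and the law of the entire path of the SVE after time $t$ converges in total variation at the rate $t^{3/2-\beta}$. Both the rate and the threshold $3/2$ are optimal. For exponentially decaying kernels, we recover the spectral gap under weaker hypotheses and obtain exponential convergence in total variation. The results apply to the untempered fractional kernel with multiplicative noise. We also prove that the over-damped generalized Langevin equation of any order $\alpha\in(0,1)$, with a confining potential whose gradient is Lipschitz, converges to the Gibbs measure at the rate $t^{-\alpha/2}$. No convexity is required. This answers a question of Li, Liu and Lu for this class of potentials.
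\end{abstract}

\noindent\textbf{Keywords:} Stochastic Volterra equation; Markovian lift; ergodicity; total variation; generalized Langevin equation.

\section{Introduction}\label{sec_intro}

We study the long-time behavior of the \emph{stochastic Volterra equation} (SVE)
\begin{equation}\label{eq_SVE}
X_t=x(t)+\int_0^tK_b(t-s)b(X_s)\dd s+\int_0^tK_\sigma(t-s)\sigma(X_s)\dd W_s,\qquad t>0,
\end{equation}
with coefficients $b:\bR^n\to\bR^n$ and $\sigma:\bR^n\to\bR^{n\times d}$, kernels $K_b,K_\sigma:(0,\infty)\to\bR^{n\times n}$, a forcing term $x$ and a $d$-dimensional Brownian motion $W$. The kernels make the present value of $X$ depend on its whole past, so the ergodic theory of diffusions does not apply. We ask how slowly the kernels may decay if the solution is still to forget its initial data, and how fast it then does so.

Suppose that $K_b(t)=\int e^{-\theta t}M_b(\theta)\dmu$ and $K_\sigma(t)=\int e^{-\theta t}M_\sigma(\theta)\dmu$. The Markov property can then be restored by passing to the stochastic evolution equation (SEE)
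\begin{equation}\label{eq_SEE}
\mathrm{d}Y_t(\theta)=-\theta Y_t(\theta)\dd t+M_b(\theta)b(\mu[Y_t])\dd t+M_\sigma(\theta)\sigma(\mu[Y_t])\dd W_t,\qquad \mu[y]:=\int y(\theta)\dmu,
\end{equation}
from which one recovers $X_t=\mu[Y_t]$. For such \emph{Markovian lifts}, see \cite{CaCo98,CuTe20}. We use the Hilbert space framework of Hamaguchi \cite{Ha24,Ha26}.

Limit distributions of SVEs and their lifts have been obtained for affine coefficients \cite{FrJi24} and for small Lipschitz constants \cite{BeDeKr22,BiBoCaFr25,BiBoFr23}; see also \cite{Hu24} on invariant measures. In particular, \cite{BiBoCaFr25} gives polynomial Wasserstein rates for power-law kernels when the nonlinearity is small. The closest work to ours is \cite{Ha26}, where smallness is replaced by uniform ellipticity of $\sigma$ and a Lyapunov condition. Its main result, \cite[Theorem 3.8]{Ha26}, is a spectral gap for \eqref{eq_SEE} in a weighted Wasserstein distance, and it implies weak convergence of the shifted process $X_{t+\cdot}$. That theorem requires $M_\sigma$ to be positive definite and
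\[
\kappa:=\inf\operatorname{supp}\mu>0.
\]
The latter condition forces the kernels to decay exponentially and, as pointed out in \cite{Ha26}, rules out power laws.

We improve this theorem in three ways, again without any smallness of the Lipschitz constants.
\begin{itemize}
\item We allow $\kappa=0$. For kernels of order $t^{-\beta}$ with $\beta>3/2$, the lift has a unique invariant probability measure, which attracts every initial state (Theorem \ref{theo_main}). This also covers the non-integrable kernels $K_b(t)=K_\sigma(t)=t^{\alpha-1}/\Gamma(\alpha)$ for all $\alpha\in(1/2,1)$ (Corollary \ref{cor_frac}).
\item The law of the whole future $X_{t+\cdot}$ converges \emph{in total variation}. The rate is $t^{3/2-\beta}$ in general, $t^{1/2-\alpha}$ for the fractional kernel, and exponential under the hypotheses of \cite{Ha26} (Theorem \ref{theo_exp}). The two polynomial rates are attained, and convergence in this sense can fail when $\beta\le3/2$ (Proposition \ref{prop_sharp}).
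\item Positivity of $M_\sigma$ is replaced by a weaker invertibility condition on the Laplace transform of $K_\sigma$.
\end{itemize}

The argument of \cite{Ha26} rests on the generalized Harris' theorem \cite{HaMaSc11}. That theorem and its subgeometric variants \cite{Bu14,BuKuSc20} need a uniform contraction at small distances, which the slowest modes do not provide when $\kappa=0$. We use two other tools. The first is a generalized coupling under which two solutions of \eqref{eq_SVE} \emph{coincide} after time $1$, although their lifts in general never meet. It yields a log-Harnack inequality with no asymptotic remainder (Theorem \ref{theo_entropy}). Finite-time couplings with multiplicative noise were constructed by Wang \cite{Wa11} for diffusions and by Wang and Yuan \cite{WaYu11} for delay equations. Ours truncates the kernels on a dyadic partition of time, in the spirit of the control strategy of Lebeau and Robbiano \cite{LeRo95}.

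The second tool is a sequence of coupling attempts. We take from Hairer \cite{Hai05} the pattern of attempts followed by pauses, and a symmetrization which limits the damage done by a failure. Our attempts, however, have \emph{decreasing} lengths chosen in terms of the target time $t$, and this is why no power of $t$ is lost. The condition $\beta>3/2$ is the counterpart of square summability of variations for $g$-measures \cite{JoOb03}, for which block couplings were developed in \cite{GaTa20,JoObPo12}.

A principal motivation of \cite{Ha26} is the over-damped generalized Langevin equation
\begin{equation}\label{eq_GLE}
X_t=X_0-\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\nabla U(X_s)\dd s+G_t,\qquad\alpha\in(0,1),
\end{equation}
which the ergodic theorem of that paper does not cover. Here the coordinates of $G$ are independent fractional Brownian motions with variance $2t^\alpha/\Gamma(1+\alpha)$, as the fluctuation--dissipation relation demands. Li, Liu and Lu \cite{LiLiLu17} proved convergence to the Gibbs measure for quadratic $U$ and left the nonlinear case open. Li and Liu \cite{LiLi19} obtained a unique limit law for strongly convex $U$, without identifying it, and \cite{FaLi18} gives numerical evidence for double wells. To our knowledge the question has remained open. Theorem \ref{theo_GLE} settles it for every $\alpha$, every dimension, and every potential with a Lipschitz dissipative gradient.

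Our results have limitations. Coefficients are globally Lipschitz throughout. Among pairs of distinct untempered fractional kernels, we treat only the one in \eqref{eq_GLE}. Optimality of the rates refers to the law of $X_{t+\cdot}$, and the law of $X_t$ alone may converge faster.

Section \ref{sec_pre} collects preliminaries. The main results are stated in Section \ref{sec_main} and proved in Section \ref{sec_proof}. Section \ref{sec_GLE} treats \eqref{eq_GLE}, and the Appendix contains an inversion lemma for $K_\sigma$.

\section{Preliminaries}\label{sec_pre}

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\TV(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$, and $\KL$ for the relative entropy. We use the Pinsker and Bretagnolle--Huber inequalities
\begin{equation}\label{eq_Pinsker}
\TV\le\min\Big\{\sqrt{\KL/2},\ 1-\tfrac12e^{-\KL}\Big\}.
\end{equation}
Positive constants $c,C$ may change from line to line. Unless stated otherwise, they do not depend on time or on initial conditions. Convolutions are taken on $[0,\infty)$, and $K*(g\dd W)$ is the process $\int_0^tK(t-s)g_s\dd W_s$.

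A \emph{weight} is a function $\varphi(t)=(1+t)^\gamma$ or $\varphi(t)=e^{\gamma t}$ with $\gamma\ge0$. We set
\[
[v]_\varphi:=\sup_{s\ge0}\varphi(s)\|v\|_{L^2(s,\infty)}.
\]
Since $\varphi$ is submultiplicative, Minkowski's inequality gives $[J*v]_\varphi\le\|\varphi J\|_{L^1}[v]_\varphi$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,\infty)$, and put $\chi_j(t):=\chi(2^{j+1}t)$ for $j\ge0$.

\subsection{SVEs and their Markovian lifts}

Let $K_b\in L^1_\loc$ and $K_\sigma\in L^2_\loc$, and let $b,\sigma$ be Lipschitz. Young's inequality and the Burkholder--Davis--Gundy (BDG) inequality in the Hilbert space $L^2(0,T)$ give, for $q\ge2$ and with all norms taken on $(0,T)$,
\begin{equation}\label{eq_Young}
\|K_b*f\|_{L^2}\le\|K_b\|_{L^1}\|f\|_{L^2},\qquad\bE\|K_\sigma*(g\dd W)\|_{L^2}^q\le C_q\|K_\sigma\|_{L^2}^q\,\bE\|g\|_{L^2}^q.
\end{equation}
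Multiplication by $e^{-Nt}$ with $N$ large makes the kernel norms small. Hence, for $x\in L^2_\loc$, the Picard iteration for \eqref{eq_SVE} converges in every $L^q(\Omega;L^2(0,T))$. The solution is pathwise unique and is a Borel function $X=\cX(x,W)$ of the forcing term and the Brownian path. For $\tau\ge0$, we have $X_{\tau+\cdot}=\cX(x^{[\tau]},W_{\tau+\cdot}-W_\tau)$, where
\begin{equation}\label{eq_forward}
x^{[\tau]}(r):=x(\tau+r)+\int_0^\tau K_b(\tau+r-s)b(X_s)\dd s+\int_0^\tau K_\sigma(\tau+r-s)\sigma(X_s)\dd W_s .
\end{equation}

Following \cite{Ha26}, a \emph{lifting basis} consists of a Borel measure $\mu$ on $[0,\infty)$ and measurable maps $M_b,M_\sigma:[0,\infty)\to\bR^{n\times n}$ with
\begin{equation}\label{eq_basis}
\int\Big\{(1+\theta)^{-1/2}\big(1+|M_\sigma(\theta)|^2\big)+(1+\theta)^{-3/2}|M_b(\theta)|^2\Big\}\dmu<\infty .
\end{equation}
It generates kernels $K_b\in L^1_\loc$ and $K_\sigma\in L^2_\loc$ as in the Introduction. Let $\cH$ be the Hilbert space of $\bR^n$-valued functions with norm $\|y\|^2=\int(1+\theta)^{-1/2}|y(\theta)|^2\dmu$. Define
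\[
(S(t)y)(\theta):=e^{-\theta t}y(\theta),\qquad(\cM_\bullet\xi)(\theta):=M_\bullet(\theta)\xi\quad(\bullet\in\{b,\sigma\},\ \xi\in\bR^n),\qquad x_y(t):=\mu[S(t)y].
\]
We need the following facts from \cite[Proposition 2.15 and its proof]{Ha26}. For every $y\in\cH$, the SEE \eqref{eq_SEE} has a unique solution with $Y_0=y$. It is a continuous Markov process in $\cH$, the process $X=\mu[Y]$ solves \eqref{eq_SVE} with $x=x_y$, and
\begin{equation}\label{eq_mild}
Y_t=S(t)y+\int_0^tS(t-s)\cM_bb(X_s)\dd s+\int_0^tS(t-s)\cM_\sigma\sigma(X_s)\dd W_s .
\end{equation}
In particular, $x^{[\tau]}=x_{Y_\tau}$. Two solutions with the same noise satisfy
\begin{equation}\label{eq_Feller}
\bE\|Y_t-Y_t'\|^2\le Ce^{Ct}\|y-y'\|^2,
\end{equation}
so the Markov semigroup $\{P_t\}$ is Feller.

For an initial law $\nu\in\cP(\cH)$, let $\bfQ^\nu_t$ be the law of $X_{t+\cdot}$ on $L^2_\loc([0,\infty);\bR^n)$. We abbreviate $\bfQ^\nu=\bfQ^\nu_0$ and $\bfQ^y_t=\bfQ_t^{\delta_y}$. Thus $\bfQ_t^\nu=\bfQ^{P_t^*\nu}$. For a cost function $d$, let $\bW_d(\nu,\nu')$ be the infimum of the integral of $d$ over all couplings of $\nu$ and $\nu'$. We write $\bW$ when $d(y,y')=\|y-y'\|\wedge1$. This is a complete metric for weak convergence on $\cP(\cH)$.

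\subsection{Generalized Harris' theorem}

The next result is used only for exponentially decaying kernels.

\begin{theo}[{\cite[Theorem 4.8 and Corollary 4.11]{HaMaSc11}}]\label{theo_Harris}
Let $\{P_t\}$ be a measurable Feller semigroup on a Polish space, and let $d\le1$ be a complete compatible metric. Let $V\ge0$ be a continuous \emph{Lyapunov function}, that is, $P_tV\le Ce^{-ct}V+K_V$ for all $t\ge0$. Suppose that for every sufficiently large $t$ there is $\delta\in(0,1)$ such that $\bW_d(P_t(y,\cdot),P_t(y',\cdot))$ is at most $\delta d(y,y')$ whenever $d(y,y')<1$, and at most $\delta$ whenever $V(y),V(y')\le4K_V$. Then there is a unique invariant probability measure, $V$ is integrable with respect to it, and for some $r,t_0>0$,
\begin{equation}\label{eq_gap}
\bW_{d_V}(P_t^*\nu,P_t^*\nu')\le e^{-rt}\bW_{d_V}(\nu,\nu')\qquad\text{for all $t\ge t_0$ and all $\nu,\nu'$},
\end{equation}
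where $d_V(y,y')=\sqrt{d(y,y')(1+V(y)+V(y'))}$.
\end{theo}

\subsection{Fractional kernels}

Put $k_\alpha(t):=t^{\alpha-1}/\Gamma(\alpha)$, so that $k_\alpha*k_{\alpha'}=k_{\alpha+\alpha'}$. For $\alpha\in(0,1)$, the Mittag-Leffler function $e_\alpha(t):=E_\alpha(-t^\alpha)$ satisfies
\[
e_\alpha(t)=\int_0^\infty e^{-\theta t}\varrho_\alpha(\theta)\dd\theta,\qquad\varrho_\alpha(\theta)=\frac{\sin\pi\alpha}{\pi}\,\frac{\theta^{\alpha-1}}{\theta^{2\alpha}+2\theta^\alpha\cos\pi\alpha+1},
\]
with $e_\alpha(0)=1$ and $e_\alpha(t)\asymp(1+t)^{-\alpha}$. The kernel $R_\alpha:=-e_\alpha'$ has integral $1$ and solves $R_\alpha+R_\alpha*k_\alpha=k_\alpha$; see \cite{GoKiMaRo14}. Applying the invertible map $f\mapsto f-R_\alpha*f$, we obtain the usual variation of constants formula:
\begin{equation}\label{eq_resolvent}
X=f+k_\alpha*b(X)\quad\Longleftrightarrow\quad X=f-R_\alpha*f+R_\alpha*\big(b(X)+X\big).
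\end{equation}

\section{Main results}\label{sec_main}

Fix a lifting basis $(\mu,M_b,M_\sigma)$. Our first assumption is what the coupling requires.

\begin{assum}\label{assum_coupling}
\leavevmode
\begin{itemize}
\item The maps $b$ and $\sigma$ are Lipschitz, and $\sigma\sigma^\top\ge C_{\mathrm{UE}}^{-1}I$ on $\bR^n$ for some $C_{\mathrm{UE}}\ge1$.
\item We have $\mu(\{0\})=0$, and there is $\beta>3/2$ such that
\begin{equation}\label{eq_decay}
\int_{(0,\ep]}\Big\{1+\theta^{-2}|M_b(\theta)|^2+\theta^{-2}|M_\sigma(\theta)|^2\Big\}\dmu\le C\ep^{\beta-1},\qquad\ep\in(0,1].
\end{equation}
\item There is $q_0\ge0$ such that, for $\operatorname{Re}z\ge0$, the matrix $\widehat K_\sigma(z):=\int(z+\theta)^{-1}M_\sigma(\theta)\dmu$ is invertible and
\begin{equation}\label{eq_phase}
\big|\widehat K_\sigma(z)^{-1}\big|\le C(1+|z|)^{q_0}.
\end{equation}
\end{itemize}
\end{assum}

\begin{rem}\label{rem_assum}
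(i) If $\kappa>0$, then \eqref{eq_decay} holds for every $\beta$. In general, it expresses decay of order $t^{-\beta}$. Indeed, let $\overline\mu:=(|M_b|+|M_\sigma|)\mu$. By the Cauchy--Schwarz inequality, \eqref{eq_decay} gives $\overline\mu([0,\ep])\le C\ep^\beta$, which is equivalent to $\int e^{-\theta t}\,\overline\mu(\mathrm d\theta)=O(t^{-\beta})$ as $t\to\infty$. Conversely, suppose that this bound holds. Replace $\mu$ on $[0,1]$ by $\theta^{-1}\overline\mu$ and rescale $M_b,M_\sigma$ so that the kernels do not change. Then $|M_b|+|M_\sigma|=\theta$ on $(0,1]$, and \eqref{eq_decay} holds for the new basis.

(ii) Condition \eqref{eq_phase} holds with $q_0=1$ if $M_\sigma$ is symmetric and nonnegative definite and $\widehat K_\sigma(1)$ is invertible. For fixed $z$, the numbers $(z+\theta)^{-1}$ lie in one quadrant, so every unit vector $\xi\in\mathbb C^n$ satisfies
\[
\sqrt2\,\big|\langle\widehat K_\sigma(z)\xi,\xi\rangle\big|\ge\int\frac{\langle M_\sigma(\theta)\xi,\xi\rangle}{|z+\theta|}\dmu\ge\frac{\langle\widehat K_\sigma(1)\xi,\xi\rangle}{1+|z|}.
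\]
If $\kappa>0$, this argument is valid for $\operatorname{Re}z\ge-\kappa/2$. Hence \cite[Assumption 1]{Ha26} implies ours. Ours also admits $K_\sigma(t)=e^{-t}-e^{-2t}$, and tempered fractional kernels with no ordering between the two tempering rates.
\end{rem}

From now on we write
\[
a:=\beta-1,\qquad\gamma:=\beta-\tfrac32,\qquad p:=\max\{2,4\gamma\},\qquad\|y\|_*:=\sup_{r\ge0}(1+r)^{a/2}\|S(r)y\|.
\]
By \eqref{eq_decay}, $\|y\|_*$ is finite for every $y\in\cH$ which is bounded near $\theta=0$. If $\kappa>0$, then $\|\cdot\|_*$ is equivalent to $\|\cdot\|$.

\begin{theo}\label{theo_entropy}
Under Assumption \ref{assum_coupling}, we have $\KL(\bfQ^y_1\,\|\,\bfQ_1^{y'})\le C\|y-y'\|_*^2$ for all $y,y'\in\cH$. Equivalently, every bounded measurable $F\ge1$ on the path space satisfies the log-Harnack inequality
\[
\int\log F\dd\bfQ_1^y\le\log\int F\dd\bfQ_1^{y'}+C\|y-y'\|_*^2 .
\]
\end{theo}

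Our second assumption is a slight relaxation of the criterion in \cite[Proposition 3.6]{Ha26}, with the condition $\kappa>0$ deleted.

\begin{assum}\label{assum_dissipative}
The matrix $M_b(\theta)$ is symmetric and nonnegative definite for $\mu$-a.e.\ $\theta$. There is $\lambda>0$ such that
\[
\langle b(x),x\rangle\le\lambda|x|^2+C\quad\text{on $\bR^n$}\qquad\text{and}\qquad\lambda\Lambda<1,\quad\text{where }\Lambda:=\Big|\int_0^\infty K_b(t)\dd t\Big| .
\]
Moreover, $|\sigma(x)|/|x|\to0$ as $|x|\to\infty$.
\end{assum}

\begin{theo}\label{theo_main}
Under Assumptions \ref{assum_coupling} and \ref{assum_dissipative}, the following hold.
\begin{itemize}
\item[(i)] The semigroup $\{P_t\}$ has a unique invariant probability measure $\pi\in\cP(\cH)$, and $P_t(y,\cdot)\to\pi$ weakly for every $y\in\cH$. In particular, $\bfQ^\pi$ is shift invariant.
\item[(ii)] For all $y\in\cH$ with $\|y\|_*<\infty$ and all $t\ge1$,
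\begin{align}
\TV(\bfQ_t^y,\bfQ^\pi)&\le C(1+\|y\|_*)^p\,t^{-(\beta-3/2)},\label{eq_main-TV}\\
\bW(P_t(y,\cdot),\pi)&\le C(1+\|y\|_*)^p\,t^{-\min\{\beta-3/2,\,(\beta-1)/2\}}.\label{eq_main-W}
\end{align}
\end{itemize}
\end{theo}

For exponentially decaying kernels, we have the following.

\begin{theo}\label{theo_exp}
Suppose that Assumption \ref{assum_coupling} holds, that $\kappa>0$, and that \eqref{eq_phase} holds on $\{\operatorname{Re}z\ge-\ep_0\}$ for some $\ep_0\in(0,\kappa\wedge1)$. Suppose also that the square $V$ of some equivalent norm on $\cH$ is a Lyapunov function. Then there is a unique invariant probability measure $\pi$, the spectral gap \eqref{eq_gap} holds with $d(y,y')=\|y-y'\|\wedge1$, and
\[
\TV(\bfQ^y_t,\bfQ^\pi)\le C(1+\|y\|)e^{-rt},\qquad y\in\cH,\ t\ge0.
\]
\end{theo}

\begin{rem}
The hypotheses of \cite[Theorem 3.8]{Ha26} imply those of Theorem \ref{theo_exp}, by Remark \ref{rem_assum} and because \cite[Theorem 3.4]{Ha26} supplies $V$. A change to an equivalent norm in $d$ affects only $r$ and $t_0$. Thus Theorem \ref{theo_exp} contains the spectral gap of \cite{Ha26}. When $X$ has continuous paths on $(0,\infty)$, our estimates also give convergence of all finite-dimensional distributions, which is not obtained in \cite{Ha26}; see \cite[Remark 3.11]{Ha26}.
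\end{rem}

The three theorems are proved in Section \ref{sec_proof}. We now deduce the fractional case and show that the rates are optimal.

\begin{cor}\label{cor_frac}
Let $\alpha\in(1/2,1)$ and $K_b=K_\sigma=k_\alpha I$. Let $b,\sigma$ be Lipschitz, with $\sigma$ uniformly elliptic, $|\sigma(x)|=o(|x|)$ and $\langle b(x),x\rangle\le-c|x|^2+C$. Then there is a shift-invariant law $\bfQ$ such that, for every constant forcing term $x_0\in\bR^n$, the solution of \eqref{eq_SVE} satisfies
\[
\TV\big(\Law(X_{t+\cdot}),\bfQ\big)\le C(1+|x_0|)^2\,t^{-(\alpha-1/2)},\qquad t\ge1.
\]
\end{cor}

\begin{proof}
By \eqref{eq_resolvent}, $X=x_0e_\alpha+R_\alpha*(b(X)+X)+R_\alpha*(\sigma(X)\dd W)$. This SVE has drift $b(x)+x$ and is lifted by
\[
\mu(\mathrm d\theta)=(1+\theta)\varrho_\alpha(\theta)\dd\theta,\qquad M_b(\theta)=M_\sigma(\theta)=\frac{\theta}{1+\theta}I,\qquad y(\theta)=\frac{x_0}{1+\theta}.
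\]
Condition \eqref{eq_basis} holds since $\alpha>1/2$, condition \eqref{eq_decay} holds with $\beta=1+\alpha$, and \eqref{eq_phase} holds by Remark \ref{rem_assum}. We may assume $c<1$, and then Assumption \ref{assum_dissipative} holds with $\Lambda=1$ and $\lambda=1-c$. Since $p=2$ and $\|y\|_*\le C|x_0|$, Theorem \ref{theo_main} gives the claim.
\end{proof}

\begin{prop}\label{prop_sharp}
Let $n=d=1$, $b\equiv\sigma\equiv1$, $x\equiv0$ and $K_b(t)=K_\sigma(t)=(1+t)^{-\beta}$ with $\beta>1$. Then $\Law(X_{t+\cdot})$ has a weak limit $\bfQ$.
\begin{itemize}
\item[(i)] If $\beta>3/2$, then Theorem \ref{theo_main} applies, and $\TV(\Law(X_{t+\cdot}),\bfQ)\ge ct^{3/2-\beta}$ for $t\ge1$.
\item[(ii)] If $\beta\le3/2$, then $\TV(\Law(X_{t+\cdot}),\bfQ)=1$ for every $t$.
\end{itemize}
The exponent in Corollary \ref{cor_frac} is attained for $b(x)=-x$, $\sigma\equiv1$ and $x_0=1$.
\end{prop}

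\begin{proof}
Write $K$ for the kernel. It is generated by $\mu(\mathrm d\theta)=\Gamma(\beta)^{-1}\theta^{\beta-2}e^{-\theta}\dd\theta$ and $M_b=M_\sigma=\theta$, and both assumptions hold if $\beta>3/2$. The limit $\bfQ$ is the law of $\|K\|_{L^1}+\int_{-\infty}^\cdot K(\cdot-s)\dd W_s$. Its mean exceeds $\bE X_r$ by $m(r)=(1+r)^{1-\beta}/(\beta-1)$.

Consider two real Gaussian laws whose means differ by $g$ and whose standard deviations are at most $s$. Testing with the half-line which starts midway between the means gives
\begin{equation}\label{eq_Gauss}
\TV\ge\bP\big(|N(0,1)|\le g/(2s)\big).
\end{equation}
Apply this to the statistic $\xi\mapsto\int_0^Tm(t+r)\xi_r\dd r$ of the shifted path. We can take $g=\|m\|^2_{L^2(t,t+T)}$ and $s=\|K\|_{L^1}\|m\|_{L^2(t,t+T)}$. Letting $T\to\infty$ proves (i) and (ii). In the fractional example $X=e_\alpha+R_\alpha*\mathrm dW$, and the same argument applies with $K=R_\alpha$ and $m=-e_\alpha$.
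\end{proof}

\section{Proofs of the main results}\label{sec_proof}

We first construct the finite-time coupling, which gives Theorems \ref{theo_entropy} and \ref{theo_exp}. We then show that the lift spends most of its time in a set where the coupling has bounded cost, and combine the two facts to prove Theorem \ref{theo_main}. Lemmas \ref{lemm_control}, \ref{lemm_attempt}, \ref{lemm_energy} and \ref{lemm_schedule} do not involve the lift, and they are used again in Section \ref{sec_GLE}.

\subsection{Proof of Theorem \ref{theo_entropy}: Coupling in finite time}

Let $\varphi$ be a weight. We say that $(K_b,K_\sigma)\in L^1_\loc\times L^2_\loc$ has property $(\mathrm I_\varphi)$ if there are $A\ge1$ and matrix-valued functions $L_{b,j},L_{\sigma,j}$ such that
\[
K_\sigma*L_{\bullet,j}=\chi_jK_\bullet\quad\text{and}\quad[L_{\bullet,j}]_\varphi\le A^{j+1}\qquad\text{for $j\ge0$ and $\bullet\in\{b,\sigma\}$}.
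\]
Thus a control acting through $K_\sigma$ can erase the effect of an impulse after a delay $2^{-j-2}$, at a cost which is at most exponential in $j$.

\begin{lemm}\label{lemm_control}
Assume $(\mathrm I_\varphi)$, and let $b,\sigma$ be Lipschitz. Let $x,x'\in L^2_\loc$ be deterministic, put $h:=x-x'$, and suppose that $K_\sigma*v^0=\chi h$ for some $v^0\in L^2(0,\infty)$. Let $X=\cX(x,W)$. Then there are progressively measurable processes $\widehat X$ and $v$ such that
\begin{equation}\label{eq_controlled}
\widehat X=x'+K_b*b(\widehat X)+K_\sigma*\big(\sigma(\widehat X)\dd W\big)+K_\sigma*v,\qquad\widehat X=X\ \text{on $[1,\infty)$}.
\end{equation}
The restriction of $v$ to $[1,\infty)$ is $\cF_1$-measurable, and for all $s\ge0$,
\begin{equation}\label{eq_control-bound}
\bE\|X-\widehat X\|^2_{L^2(0,1)}+\varphi(s)^2\,\bE\|v-v^0\|^2_{L^2(s,\infty)}\le C\|h\|^2_{L^2(0,1)}.
\end{equation}
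If $\sigma$ is constant, then \eqref{eq_control-bound} holds almost surely without the expectations.
\end{lemm}

\begin{proof}
Let $I_j:=[1-2^{-j},1-2^{-j-1})$ for $j\ge0$. For a process $\Delta$ on $(0,1)$, put $f^j:=(b(X)-b(X-\Delta))\one_{I_j}$ and $g^j:=(\sigma(X)-\sigma(X-\Delta))\one_{I_j}$. Consider on $(0,1)$ the equation
\begin{equation}\label{eq_Delta}
\Delta=(1-\chi)h+\sum_{j\ge0}\Big\{\big((1-\chi_j)K_b\big)*f^j+\big((1-\chi_j)K_\sigma\big)*(g^j\dd W)\Big\}.
\end{equation}
This is a Volterra equation whose two-parameter kernels are dominated by $|K_b(t-s)|$ and $|K_\sigma(t-s)|$. Its right-hand side is therefore a $\frac12$-contraction on progressively measurable processes in $L^2(\bP\otimes e^{-2Nt}\dd t)$, for an $N$ which does not depend on $X$. It maps $0$ to $(1-\chi)h$. Hence there is a unique solution, and $\bE\|\Delta\|^2_{L^2(0,1)}\le C\|h\|^2_{L^2(0,1)}$.

The function $(1-\chi)h$ vanishes outside $I_0$. Since $1-\chi_j$ vanishes beyond $2^{-j-2}=|I_{j+1}|$, the $j$th summand in \eqref{eq_Delta} vanishes outside $I_j\cup I_{j+1}$. This has two consequences. First, \eqref{eq_Delta} holds on $(0,\infty)$ if we set $\Delta=0$ on $[1,\infty)$. Second, by \eqref{eq_Young}, the numbers $d_j:=(\bE\|\Delta\|^2_{L^2(I_j)})^{1/2}$ satisfy
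\[
d_j\le\ep_jd_j+\ep_{j-1}d_{j-1}\quad(j\ge1),\qquad\ep_j:=C\big(\|K_b\|_{L^1(0,2^{-j-2})}+\|K_\sigma\|_{L^2(0,2^{-j-2})}\big)\longrightarrow0 .
\]
Thus $d_j\le d_{j-1}/(2A)$ for all $j$ beyond a fixed index, and
\begin{equation}\label{eq_superexp}
\sum_{j\ge0}A^{j+1}d_j\le C\|h\|_{L^2(0,1)}.
\end{equation}

Define $\widehat X:=X-\Delta$ and
\[
v:=v^0+\sum_{j\ge0}\big\{L_{b,j}*f^j+L_{\sigma,j}*(g^j\dd W)\big\}.
\]
Since $I_j\subset[0,1)$, Minkowski's inequality and It\^o's isometry bound the norm of the $j$th summand in $L^2(\Omega\times(s,\infty))$ by
\[
Cd_j\sum_{\bullet\in\{b,\sigma\}}\|L_{\bullet,j}\|_{L^2((s-1)_+,\infty)}\le C\varphi(1)\varphi(s)^{-1}A^{j+1}d_j .
\]
By \eqref{eq_superexp}, the series converges and \eqref{eq_control-bound} holds. The measurability claim is clear from the formula. By the stochastic Fubini theorem,
\[
K_\sigma*v=\chi h+\sum_{j\ge0}\big\{(\chi_jK_b)*f^j+(\chi_jK_\sigma)*(g^j\dd W)\big\}.
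\]
Adding this to \eqref{eq_Delta} gives
\[
\Delta+K_\sigma*v=h+K_b*\big(b(X)-b(\widehat X)\big)+K_\sigma*\big((\sigma(X)-\sigma(\widehat X))\dd W\big).
\]
Subtracting this from the equation for $X$ gives \eqref{eq_controlled}. If $\sigma$ is constant, then $g^j=0$ and every estimate above holds path by path.
\end{proof}

Suppose in addition that $\sigma\sigma^\top\ge C_{\mathrm{UE}}^{-1}I$. Put
\[
u:=\big(\sigma^\top(\sigma\sigma^\top)^{-1}\big)(\widehat X)\,v,\qquad\widehat W:=W+\int_0^\cdot u_r\dd r,\qquad c_s:=\Big(C_{\mathrm{UE}}\,\bE\|v\|_{L^2(s,\infty)}^2\Big)^{1/2}.
\]
Then $\bE\|u\|^2_{L^2(s,\infty)}\le c_s^2$. Let $\mathsf W$ denote the Wiener measure. The next lemma turns the control into a true coupling. The symmetrization in its proof is taken from \cite[Section 5]{Hai05}.

\begin{lemm}\label{lemm_attempt}
\leavevmode
\begin{itemize}
\item[(i)] We have $\KL(\Law(\widehat W)\,\|\,\mathsf W)\le c_0^2/2$, and $\widehat X=\cX(x',\widehat W)$ almost surely.
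\item[(ii)] For each $s\ge1$, there are Brownian motions $B,B'$ and an event $\mathsf S$ with the following properties. After time $s$, the two motions have the same increments, which are independent of $(B|_{[0,s]},B'|_{[0,s]},\mathsf S)$. Moreover,
\begin{gather}
\bP(\mathsf S)\ge\tfrac12\exp(-c_0-c_0^2/2),\label{eq_success}\\
\big|\bE\big[(F(B)-F'(B'))\one_{\mathsf S}\big]\big|\le\bE\big|F(W)-F'(\widehat W)\big|+c_s\label{eq_success-error}
\end{gather}
for all measurable $F,F'$ with values in $[0,1]$. Finally, $B'-B$ is absolutely continuous, and every deterministic almost sure bound on $\int_0^s|u|$ also bounds $\int_0^s|\frac{\mathrm d}{\mathrm dr}(B'-B)|$.
\end{itemize}
\end{lemm}

We call the restriction of this coupling to $[0,s]$ an \emph{attempt of length $s$}, and we call $\mathsf S$ its \emph{success}.

\begin{proof}
Let $\cE_t:=\exp(-\int_0^t\langle u,\mathrm dW\rangle-\frac12\int_0^t|u|^2\dd r)$ and $T_N:=\inf\{t:\int_0^t|u|^2\dd r\ge N\}$. Almost surely, $T_N=\infty$ for large $N$. By Girsanov's theorem, $\widehat W^N:=W+\int_0^{\cdot\wedge T_N}u\dd r$ is a Brownian motion under $\bP^N:=\cE_{T_N}\bP$. Hence
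\[
\KL\big(\Law_\bP(\widehat W^N)\,\|\,\mathsf W\big)\le\KL(\bP\,\|\,\bP^N)\le c_0^2/2,
\]
and the entropy bound follows by lower semicontinuity. By \eqref{eq_controlled} and pathwise uniqueness under $\bP^N$, we have $\widehat X=\cX(x',\widehat W^N)$ up to time $T_N$. This proves (i).

Let $\mathfrak m$ be the image of the measure $(1\wedge\cE_s)\bP$ under $(W,\widehat W)|_{[0,s]}$. Its first marginal is dominated by $\mathsf W$. So is its second, because for $g\ge0$,
\[
\bE\big[\cE_s\,g(\widehat W|_{[0,s]})\one_{\{T_N>s\}}\big]\le\bE_{\bP^N}\big[g(\widehat W^N|_{[0,s]})\big]=\int g\dd\mathsf W,
\]
and we can let $N\to\infty$. Let $\mathfrak m^\top$ be $\mathfrak m$ with the coordinates exchanged. The two marginals of $\frac12\mathfrak m+\frac12\mathfrak m^\top$ are equal and dominated by $\mathsf W$, so we obtain a coupling on $[0,s]$ by placing the missing mass on the diagonal. Let $\mathsf S$ be the event that the component $\frac12\mathfrak m$ of this mixture is selected, and continue both paths with one independent Brownian motion. The last assertion of (ii) holds by construction. By Jensen's inequality,
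\[
2\bP(\mathsf S)=\bE[1\wedge\cE_s]\ge\exp(-\bE|\log\cE_s|)\ge\exp(-c_0-c_0^2/2).
\]

The integral $\int_s^\infty|u|^2$ is bounded by the finite $\cF_s$-measurable variable $C_{\mathrm{UE}}\int_s^\infty|v|^2$. Novikov's criterion, applied conditionally on $\cF_s$, shows that $\widetilde\bP:=(\cE_\infty/\cE_s)\bP$ is a probability measure which agrees with $\bP$ on $\cF_s$. Under $\widetilde\bP$, the process $\widehat W_{s+\cdot}-\widehat W_s$ is a Brownian motion independent of $\cF_s$. Therefore
\[
\bE\big[(F(B)-F'(B'))\one_{\mathsf S}\big]=\tfrac12\bE\Big[(1\wedge\cE_s)\Big(F(W)-\frac{\cE_\infty}{\cE_s}F'(\widehat W)\Big)\Big].
\]
Since $\KL(\bP\,\|\,\widetilde\bP)\le c_s^2/2$, \eqref{eq_Pinsker} gives $\bE|1-\cE_\infty/\cE_s|=2\TV(\bP,\widetilde\bP)\le c_s$. This proves \eqref{eq_success-error}.
\end{proof}

We return to the lift, under Assumption \ref{assum_coupling}. If a measure $\mathfrak n$ on $(0,1]$ satisfies $\mathfrak n((0,\ep])\le C\ep^l$ with $l>0$, then a dyadic decomposition gives $\int\theta^ie^{-\theta r}\,\mathfrak n(\mathrm d\theta)\le C_i(1+r)^{-l-i}$. We use this with \eqref{eq_decay} for $\theta\le1$, and we use \eqref{eq_basis} for $\theta>1$. For all integers $i\ge0$, this yields
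\begin{align}
|x_y^{(i)}(r)|&\le C_i(1+r)^{-a/2}\|S(r/2)y\|,&&r\ge1/4,\label{eq_x-derivative}\\
\|x_y\|_{L^2(r,r+1)}&\le C(1+r)^{-a/2}\|S(r/2)y\|,&&r\ge0,\label{eq_x-L2}\\
|K_b^{(i)}(r)|+|K_\sigma^{(i)}(r)|&\le C_ir^{-i}\min\{r^{-1},r^{-\beta}\},&&r>0,\label{eq_K-derivative}\\
\omega(r):=\|S(r)\cM_\sigma\|+\|S(r+1)\cM_b\|&\le C(1+r)^{-1-a/2},&&r\ge0,\label{eq_omega}
\end{align}
where the norms in \eqref{eq_omega} are operator norms from $\bR^n$ to $\cH$. In detail, \eqref{eq_x-derivative} follows from
\[
|x_y^{(i)}(r)|^2\le\|S(r/2)y\|^2\int\theta^{2i}(1+\theta)^{1/2}e^{-\theta r}\dmu .
\]
For \eqref{eq_x-L2} with $r<1/4$, use $x_y(r+\cdot)=x_{S(r)y}$ and $\|x_y\|_{L^2(0,1)}\le C\int(1+\theta)^{-1/2}|y|\dd\mu\le C\|y\|$. For \eqref{eq_K-derivative}, use $\theta^ie^{-\theta r}\le C_ir^{-i}e^{-\theta r/2}$ and the fact that $\int e^{-\theta r}\,\overline\mu(\mathrm d\theta)$ is decreasing, integrable and $O(r^{-\beta})$. For \eqref{eq_omega}, apply the dyadic bound with $\mathfrak n=\theta^{-2}|M_\bullet|^2\mu$ and $i=2$. If $\kappa>0$, the right-hand sides of \eqref{eq_K-derivative} and \eqref{eq_omega} can be replaced by $C_ir^{-i-1}e^{-\kappa r/2}$ and $Ce^{-\kappa r}$.

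For $z\in\cH$ and $\tau\geq0$, put
\[
\rho_\tau(z):=\Big(\int_\tau^\infty(1+r)^{-a}\|S(r/2)z\|^2\dd r\Big)^{1/2}.
\]

\begin{lemm}\label{lemm_cost}
Let Assumption \ref{assum_coupling} hold, and let $\varphi(t)=(1+t)^\gamma$. Then $(\mathrm I_\varphi)$ holds, and there is a continuous linear map $z\mapsto v^0_z$ from $\cH$ to $L^2_\loc$ such that $K_\sigma*v_z^0=\chi x_z$ and
\begin{align}
\|x_z\|_{L^2(0,1)}+[v_z^0]_\varphi&\le C\|z\|_*,\label{eq_cost1}\\
\|x_{S(\tau)z}\|_{L^2(0,1)}+\|v^0_{S(\tau)z}\|_{L^2(0,\infty)}&\le C\rho_\tau(z),\qquad\tau\ge1.\label{eq_cost2}
\end{align}
Under the hypotheses of Theorem \ref{theo_exp}, $(\mathrm I_\varphi)$ and \eqref{eq_cost1} also hold with $\varphi(t)=e^{\ep_0t/2}$.
\end{lemm}

\begin{proof}
Take $N$ and $J$ from Lemma \ref{lemm_inverse}. For a smooth function $F$ which vanishes near $0$, put $\cD F:=J*(1+\partial)^NF$. Since $K_\sigma*J$ is the fundamental solution of $(1+\partial)^N$, we have $K_\sigma*\cD F=F$. Moreover $[\cD F]_\varphi\le C[(1+\partial)^NF]_\varphi$, both for the stated weights and for $\varphi\equiv1$.

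Set $L_{\bullet,j}:=\cD(\chi_jK_\bullet)$ and $v_z^0:=\cD(\chi x_z)$. By \eqref{eq_K-derivative} and \eqref{eq_x-derivative},
\[
|(1+\partial)^N(\chi_jK_\bullet)(r)|\le C2^{j(N+1)}(1+r)^{-\beta},\qquad|(1+\partial)^N(\chi x_z)(r)|\le C(1+r)^{-a}\|z\|_* .
\]
Since $a-\frac12=\gamma$, these bounds and \eqref{eq_x-L2} give $(\mathrm I_\varphi)$ and \eqref{eq_cost1}. If $\kappa>0$, both powers of $1+r$ can be replaced by $e^{-\kappa r/2}$, which gives the exponential case. Finally, $x_{S(\tau)z}=x_z(\tau+\cdot)$ has norm at most $C\rho_\tau(z)$ in $H^N(0,\infty)$, by \eqref{eq_x-derivative}. This gives \eqref{eq_cost2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_entropy}]
We may assume $\|y-y'\|_*<\infty$. Apply Lemma \ref{lemm_control} with $x=x_y$, $x'=x_{y'}$ and $v^0=v^0_{y-y'}$. By \eqref{eq_control-bound} and \eqref{eq_cost1}, we have $c_0\le C\|y-y'\|_*$. The map $w\mapsto\cX(x',w)_{1+\cdot}$ sends $\mathsf W$ to $\bfQ_1^{y'}$. It sends $\Law(\widehat W)$ to $\bfQ_1^y$, because $\widehat X=X$ after time $1$. Relative entropy does not increase under measurable maps, so Lemma \ref{lemm_attempt} (i) gives the entropy bound. The log-Harnack inequality is its dual form.
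\end{proof}

\subsection{Proof of Theorem \ref{theo_exp}: The exponential case}

In the setting of Lemma \ref{lemm_control} with $x=x_y$ and $x'=x_{y'}$, let $Y$ and $\widehat Y$ be the solutions of \eqref{eq_SEE} which start from $y$ and $y'$ and are driven by $W$ and $\widehat W$. The localization in the proof of Lemma \ref{lemm_attempt} shows that $\mu[\widehat Y]=\widehat X$, and that $\widehat Y$ satisfies \eqref{eq_mild} with the additional drift $\cM_\sigma v$. Hence, for $T\ge2$,
\begin{align*}
Y_T-\widehat Y_T={}&S(T)(y-y')-\int_0^TS(T-s)\cM_\sigma v_s\dd s\\
&+\int_0^1S(T-s)\Big\{\cM_b\big(b(X_s)-b(\widehat X_s)\big)\dd s+\cM_\sigma\big(\sigma(X_s)-\sigma(\widehat X_s)\big)\dd W_s\Big\}.
\end{align*}
Splitting the first integral at $T/2$, we obtain
\begin{equation}\label{eq_lift-distance}
\bE\|Y_T-\widehat Y_T\|\le\|S(T)(y-y')\|+C\Big\{\|\omega\|_{L^2(T/2,\infty)}\,c_0+c_{T/2}+\omega(T-2)\|h\|_{L^2(0,1)}\Big\}.
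\end{equation}
This estimate uses only Assumption \ref{assum_coupling}.

\begin{proof}[Proof of Theorem \ref{theo_exp}]
We verify the hypotheses of Theorem \ref{theo_Harris} as in \cite{BuKuSc20,Ha26}. Let $D:=\|y-y'\|$. Lemmas \ref{lemm_control} and \ref{lemm_cost} give $c_s\le Ce^{-\ep_0s/2}D$, so \eqref{eq_lift-distance} gives $\bE\|Y_t-\widehat Y_t\|\le Ce^{-\ep_0t/4}D$. Let $d'(y,y'):=(N\|y-y'\|)\wedge1$. By the triangle inequality, Lemma \ref{lemm_attempt} (i) and \eqref{eq_Pinsker}, there is $C_0\ge1$ independent of $N$ such that
\[
\bW_{d'}\big(P_t(y,\cdot),P_t(y',\cdot)\big)\le C_0Ne^{-\ep_0t/4}D+\min\big\{C_0D,\ 1-\tfrac12e^{-C_0D^2}\big\},\qquad t\ge2.
\]
Take $N=4C_0$. For large $t$, the right-hand side is at most $\frac12ND$, and it is bounded away from $1$ on the bounded set $\{V\le4K_V\}$. Thus Theorem \ref{theo_Harris} applies to $d'$. Since $d\le d'\le Nd$, the estimate \eqref{eq_gap} also holds for $d$, after decreasing $r$ and increasing $t_0$.

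In particular, $\bW(P_t(y,\cdot),\pi)\le C(1+\|y\|)e^{-rt}$. Theorem \ref{theo_entropy} and \eqref{eq_Pinsker} give $\TV(\bfQ_1^y,\bfQ_1^{y'})\le Cd(y,y')$. Integrating over couplings, we conclude that $\TV(\bfQ^y_{t+1},\bfQ^\pi)\le C\,\bW(P_t(y,\cdot),\pi)$.
\end{proof}

\subsection{Moment and occupation estimates}

When $\kappa=0$, we replace the Lyapunov function by an energy inequality. This is a classical argument for kernels of positive type; see \cite[Chapters 16 and 17]{GrLoSt90}.

\begin{lemm}\label{lemm_energy}
Let $b$ be Lipschitz with $\langle b(x),x\rangle\le\lambda|x|^2+C$, where $\lambda>0$. Let $\varsigma\ge0$ and $K(t)=\int_{(\varsigma,\infty)}e^{-\theta t}M(\theta)\,\mathfrak n(\mathrm d\theta)$, where $M$ is symmetric and nonnegative definite and $|\int(\theta-\varsigma)^{-1}M\dd\mathfrak n|\le\Lambda'<1/\lambda$. If $X=g+K*b(X)$ in $L^2(0,T)$, then
\[
\int_0^Te^{2\varsigma t}|X_t|^2\dd t\le C_1^2\int_0^Te^{2\varsigma t}(1+|g_t|^2)\dd t,
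\]
where $C_1$ depends only on $b$, $\lambda$ and $\Lambda'$.
\end{lemm}

\begin{proof}
Let $z_t(\theta):=\int_0^te^{-\theta(t-s)}b(X_s)\dd s$, so that $X-g=\int Mz\dd\mathfrak n$. The Cauchy--Schwarz inequality gives $|X_t-g_t|^2\le\Lambda'\int(\theta-\varsigma)\langle Mz_t,z_t\rangle\dd\mathfrak n$. Also,
\[
\frac{\mathrm d}{\mathrm dt}\Big(\tfrac12e^{2\varsigma t}\langle Mz_t,z_t\rangle\Big)=e^{2\varsigma t}\Big\{\langle Mz_t,b(X_t)\rangle-(\theta-\varsigma)\langle Mz_t,z_t\rangle\Big\},
\]
and the left-hand side has nonnegative integral over $[0,T]$. Integrating in $t$ and $\theta$, we get
\begin{align*}
\int_0^Te^{2\varsigma t}|X-g|^2\dd t&\le\Lambda'\int_0^Te^{2\varsigma t}\langle X-g,b(X)\rangle\dd t\\
&\le\int_0^Te^{2\varsigma t}\big\{\lambda\Lambda'|X|^2+C+C|g|(1+|X|)\big\}\dd t .
\end{align*}
Since $\lambda\Lambda'<1$, Young's inequality completes the proof.
\end{proof}

\begin{lemm}\label{lemm_occupation}
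Let Assumptions \ref{assum_coupling} and \ref{assum_dissipative} hold. Let $Y$ start from $y\in\cH$, and put $\widetilde Y_t:=Y_t-S(t)y$. There are constants $C,C_*$, independent of $y$, such that for all $r,t\ge0$ and all integers $T\ge1$,
\begin{gather}
\big(\bE\|S(r)\widetilde Y_t\|^p\big)^{1/p}\le C(1+\|y\|)(1+r)^{-a/2},\label{eq_moment}\\
\bP\Big(\sum_{\tau=1}^T\|\widetilde Y_\tau\|_*^2>C_*T\Big)\le C(1+\|y\|)^{4\gamma}\,T^{-\gamma}.\label{eq_occupation}
\end{gather}
\end{lemm}

\begin{proof}
Write $O:=K_\sigma*(\sigma(X)\dd W)$. Fix $\Lambda'\in(\Lambda,1/\lambda)$, and let $C_1$ be the constant of Lemma \ref{lemm_energy}.

\emph{Step 1: uniform moments.} Split $K_b=K^<+K^\ge$ according to whether $\theta<\ep$ or $\theta\ge\ep$. Choose $\ep>0$ with $C_1\mathrm{Lip}(b)\|K^<\|_{L^1}\le\frac14$, and then $\varsigma\in(0,\ep)$ with $\Lambda\ep/(\ep-\varsigma)\le\Lambda'$. Lemma \ref{lemm_energy} then applies to $K^\ge$ with $g=x_y+K^<*b(X)+O$. For $q\ge2$ and $T_0<\infty$, put
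\[
\cN(f):=\sup_{T\le T_0}\Big\|\Big(\int_0^Te^{-2\varsigma(T-t)}|f_t|^2\dd t\Big)^{1/2}\Big\|_{L^q(\Omega)} .
\]
Delaying $f$ does not increase $\cN(f)$, so $\cN(K^<*f)\le\|K^<\|_{L^1}\cN(f)$. By the Hilbert space BDG inequality and Minkowski's inequality,
\[
\cN(O)^2\le C_q\sup_{T\le T_0}\Big\|\int_0^T|K_\sigma(r)|^2\int_0^{T-r}e^{-2\varsigma(T-r-s)}|\sigma(X_s)|^2\dd s\dd r\Big\|_{L^{q/2}(\Omega)}\le C_q\|K_\sigma\|_{L^2}^2\,\cN(\sigma(X))^2.
\]
By \eqref{eq_x-L2}, $\cN(x_y)\le C\|y\|$. Moreover, $|\sigma(x)|\le\ep'|x|+C_{\ep'}$ for every $\ep'>0$. For small $\ep'$, Lemma \ref{lemm_energy} therefore gives $\cN(X)\le C_q(1+\|y\|)+\frac12\cN(X)$. Since $\cN(X)$ is finite and $T_0$ is arbitrary,
\begin{equation}\label{eq_X-moment}
\sup_{i\ge1}\big(\bE\|X\|^q_{L^2(i-1,i)}\big)^{1/q}\le C_q(1+\|y\|),\qquad q\ge2.
\end{equation}

\emph{Step 2: decomposition into unit intervals.} For $i\ge1$, define
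\begin{gather*}
\xi_i^b:=\int_{i-1}^iS(i-s)\cM_bb(X_s)\dd s,\qquad\xi_i^\sigma:=\int_{i-1}^iS(i-s)\cM_\sigma\sigma(X_s)\dd W_s,\\
Z_i:=\|\xi_i^\sigma\|+\sup_{r\in[i-1,i]}\Big|\int_{i-1}^r\sigma(X_s)\dd W_s\Big|+\Big\|\int_{i-1}^\cdot K_\sigma(\cdot-s)\sigma(X_s)\dd W_s\Big\|_{L^2(i-1,i)},\\
\Sigma_i:=\|\sigma(X)\|_{L^2(i-1,i)},\qquad\Xi_i:=Z_i+\|b(X)\|_{L^2(i-1,i)}.
\end{gather*}
The BDG inequality gives
\begin{equation}\label{eq_Z}
\bE[Z_i^q\,|\,\cF_{i-1}]\le C_q\,\bE[\Sigma_i^q\,|\,\cF_{i-1}],\qquad q\ge2.
\end{equation}
By \eqref{eq_X-moment}, the variables $Z_i$, $\Sigma_i$ and $\Xi_i$ thus have $L^q(\Omega)$-norms at most $C_q(1+\|y\|)$.

We have $|\xi_i^b(\theta)|\le C(1+\theta)^{-1/2}|M_b(\theta)|\,\Xi_i$ by the Cauchy--Schwarz inequality, and $|\xi_i^\sigma(\theta)|\le2|M_\sigma(\theta)|Z_i$ by integration by parts. On $\{\theta\le1\}$ we combine these bounds with \eqref{eq_decay}. On $\{\theta>1\}$ we use $e^{-\theta r}\le e^{-r}$, together with \eqref{eq_basis} and $\|\xi_i^\sigma\|\le Z_i$. This gives
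\begin{equation}\label{eq_blocks}
\|S(r)\xi_i^b\|\le C(1+r)^{-1-a/2}\,\Xi_i,\qquad\|S(r)\xi_i^\sigma\|\le C(1+r)^{-1-a/2}Z_i .
\end{equation}
For an integer $\tau$ we have $\widetilde Y_\tau=\sum_{i\le\tau}S(\tau-i)(\xi_i^b+\xi_i^\sigma)$, and hence
\[
(1+r)^{a/2}\|S(r)\widetilde Y_\tau\|\le C\sum_{j=0}^{\tau-1}\frac{(1+r)^{a/2}}{(1+r+j)^{1+a/2}}\,\Xi_{\tau-j}.
\]
The coefficients decrease in $j$, and their sum is bounded uniformly in $r$. This proves \eqref{eq_moment} at integer times. At other times, the last incomplete interval is estimated in the same way. Summation by parts also gives $\|\widetilde Y_\tau\|_*\le C\max_{1\le l\le\tau}l^{-1}\sum_{j<l}\Xi_{\tau-j}$. By the Hardy--Littlewood maximal inequality in $\ell^2$,
\begin{equation}\label{eq_HL}
\sum_{\tau=1}^T\|\widetilde Y_\tau\|_*^2\le C\sum_{i=1}^T\Xi_i^2 .
\end{equation}

\emph{Step 3: time averages.} We may assume $T\ge(1+\|y\|)^4$, since otherwise \eqref{eq_occupation} is trivial. As $a>1/2$, \eqref{eq_x-L2} gives $\int_0^T|x_y|^2\le C\|y\|^2T^{1/2}\le CT$. For $t\in(i-1,i)$, we have
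\[
O_t=\int_{i-1}^tK_\sigma(t-s)\sigma(X_s)\dd W_s+\sum_{j<i}x_{\xi_j^\sigma}(t-j).
\]
By \eqref{eq_x-L2} and \eqref{eq_blocks}, $\|O\|_{L^2(i-1,i)}\le C\sum_{j\le i}(1+i-j)^{-1-a/2}Z_j$. Hence $\int_0^T|O|^2\le C\sum_{i\le T}Z_i^2$, and Lemma \ref{lemm_energy} with $K=K_b$ and $\varsigma=0$ yields
\begin{equation}\label{eq_energy-T}
\int_0^T|X_t|^2\dd t\le C\Big(T+\sum_{i\le T}Z_i^2\Big).
\end{equation}

Let $\zeta_i:=Z_i^2-C_2\Sigma_i^2$, with $C_2$ from \eqref{eq_Z}, so that $\bE[\zeta_i\,|\,\cF_{i-1}]\le0$. Then $\sum_{i\le T}\zeta_i$ is bounded above by the martingale $\sum_{i\le T}(\zeta_i-\bE[\zeta_i\,|\,\cF_{i-1}])$. By Burkholder's inequality, this martingale has $L^p(\Omega)$-norm at most $C(1+\|y\|)^2T^{1/2}$. Therefore
\[
\bP\Big(\sum_{i\le T}\zeta_i>T\Big)\le C\Big(\frac{(1+\|y\|)^4}{T}\Big)^{p/2}\le C(1+\|y\|)^{4\gamma}T^{-\gamma}.
\]
Outside this event, the sublinear growth of $\sigma$ gives $\sum_{i\le T}Z_i^2\le\ep'\int_0^T|X|^2+C_{\ep'}T$ for every $\ep'>0$. For small $\ep'$, \eqref{eq_energy-T} then gives $\int_0^T|X|^2\le CT$, and so $\sum_{i\le T}\Xi_i^2\le CT$. Together with \eqref{eq_HL}, this proves \eqref{eq_occupation}.
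\end{proof}

\subsection{Proof of Theorem \ref{theo_main}: Repeated attempts with a fixed horizon}\label{subsec_schedule}

Fix $\eta\in(0,1]$, $m\ge0$ and a horizon $t$. Define pauses $\ell_k$ and attempt lengths $s_k$ by
\[
\ell_k:=\Big\lfloor\frac t{64k^2}\Big\rfloor,\qquad s_k:=\lfloor\eta k^{-m}\ell_k\rfloor,\qquad1\le k\le k_*:=\lceil(\log t)^2\rceil .
\]
We take $t>16$ so large, depending on $\eta$ and $m$, that $s_k\ge\max\{2,\ \eta tk^{-m-2}/128\}$ for all $k\le k_*$. Note that $\sum_k(s_k+\ell_k)<t/16$.

Let two $\cF_0$-measurable forcing terms be given. Suppose that a rule declares each integer $\tau\in[t/4,t/2]$ \emph{good} or \emph{bad}, according to the initial data and the two driving paths up to time $\tau$. We build the driving paths $W,W'$ as follows.
\begin{itemize}
\item Outside the attempts, $W$ and $W'$ receive the same fresh Brownian increments.
\item The first attempt starts at the first good time $\tau_1$. The $k$th attempt has length $s_k$. It is built by Lemma \ref{lemm_attempt} from the two forcing terms \eqref{eq_forward} at time $\tau_k$, with a measurable choice of $v^0$.
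\item If the $k$th attempt fails and $k<k_*$, the next one starts at the first good time $\tau_{k+1}\ge\tau_k+s_k+\ell_k$, if there is one. No attempt follows a success.
\end{itemize}
The objects in Lemmas \ref{lemm_control} and \ref{lemm_attempt} arise from Picard iterations and series, so the law of an attempt is a Borel function of $(x,x',v^0)$. The construction is therefore well defined. On each block, given the joint past, each path receives Brownian increments. Hence $W$ and $W'$ are Brownian motions, and the solutions which they drive have the correct laws.

\begin{lemm}\label{lemm_schedule}
Let $F$ and $F'$ be $[0,1]$-valued functionals of the initial data and of $W$ and $W'$, respectively. Suppose that, given the past at the start of the $k$th attempt, its success $\mathsf S_k$ has probability at least $\mathfrak p>0$, and $(F-F')\one_{\mathsf S_k}$ has expectation at most $\delta_k$ in absolute value. Then
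\[
|\bE F-\bE F'|\le\bP(\text{more than $t/8$ times are bad})+(1-\mathfrak p)^{k_*}+\sum_{k\le k_*}(1-\mathfrak p)^{k-1}\delta_k .
\]
\end{lemm}

\begin{proof}
The $k$th attempt takes place with probability at most $(1-\mathfrak p)^{k-1}$. Thus the successes contribute at most the sum on the right, and $k_*$ failures have probability at most $(1-\mathfrak p)^{k_*}$. In the remaining case, fewer than $k_*$ attempts take place and all of them fail. Every integer in $[t/4,t/2]$ is then either bad or contained in some $[\tau_k,\tau_k+s_k+\ell_k)$. Hence at least $t/4-1-t/16>t/8$ times are bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
\emph{Step 1: two initial states.} For $y,y'\in\cH$ and $t\ge1$, put $\rho:=\rho_{t/4}(y-y')$ and $\epsilon:=(1+\|y\|+\|y'\|)^{4\gamma}t^{-\gamma}+\rho$. We claim that
\begin{equation}\label{eq_two-point}
\TV(\bfQ_t^y,\bfQ_t^{y'})\le C\epsilon,\qquad\bW\big(P_t(y,\cdot),P_t(y',\cdot)\big)\le C\big\{\epsilon+t^{-a/2}+\|S(t)(y-y')\|\big\}.
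\end{equation}
We may assume that $\rho\le1$ and that $t$ is large. Use the above construction with $\eta=1$ and $m=0$. Call $\tau$ good if $\|\widetilde Y_\tau\|_*+\|\widetilde Y'_\tau\|_*\le R:=8\sqrt{C_*}$. Apply \eqref{eq_occupation} with $T=\lceil t\rceil$ to each of the two solutions. It shows that more than $t/8$ times are bad with probability at most $C\epsilon$.

At a good time $\tau$, we have $Y_\tau-Y'_\tau=z+S(\tau)(y-y')$ with $\|z\|_*\le R$. We take $v^0=v^0_{Y_\tau-Y'_\tau}$. By linearity, \eqref{eq_cost1}, \eqref{eq_cost2} and \eqref{eq_control-bound},
\[
\|h\|_{L^2(0,1)}\le C,\qquad c_s\le C\big\{(1+s)^{-\gamma}+\rho\big\}\quad(s\ge0).
\]
In particular $c_0\le C$, so \eqref{eq_success} gives a success probability $\mathfrak p>0$ which does not depend on $y$, $y'$ or $t$.

First let $F=\one_A(X_{t+\cdot})$ and $F'=\one_A(X'_{t+\cdot})$ for a Borel set $A$. Since $t-\tau\ge1$, the first term on the right of \eqref{eq_success-error} vanishes. We can thus take $\delta_k=C(k^{2\gamma}t^{-\gamma}+\rho)$. As $(1-\mathfrak p)^{k_*}\le Ct^{-\gamma}$, Lemma \ref{lemm_schedule} gives the first bound in \eqref{eq_two-point}.

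Next let $F=f(Y_t)$ and $F'=f(Y_t')$, where $f:\cH\to[0,1]$ is $1$-Lipschitz. We estimate the first term on the right of \eqref{eq_success-error} by \eqref{eq_lift-distance}, with initial states $Y_\tau,Y'_\tau$ and $T=t-\tau\ge t/2$. By \eqref{eq_omega}, it is at most $\|S(t)(y-y')\|+C(t^{-a/2}+t^{-\gamma}+\rho)$. Lemma \ref{lemm_schedule} and Kantorovich duality give the second bound.

\emph{Step 2: existence and rates.} For $\nu\in\cP(\cH)$, put
\[
\mathfrak M(\nu):=1+\sup_{r\ge0}(1+r)^{a/2}\Big(\int\|S(r)y\|^p\,\nu(\mathrm dy)\Big)^{1/p}.
\]
Then $\mathfrak M(\delta_y)=1+\|y\|_*$, and \eqref{eq_moment} gives $\sup_s\mathfrak M(P_s^*\nu)\le C\mathfrak M(\nu)$. Since $2a-1=2\gamma$, we have $\int\rho_{t/4}^2\dd\nu\le C\mathfrak M(\nu)^2t^{-2\gamma}$. Integrating \eqref{eq_two-point} with respect to $\nu\otimes\nu'$, we obtain
\begin{equation}\label{eq_two-law}
t^{\gamma}\,\TV(\bfQ_t^\nu,\bfQ_t^{\nu'})+t^{\gamma\wedge(a/2)}\,\bW(P_t^*\nu,P_t^*\nu')\le C\big(\mathfrak M(\nu)+\mathfrak M(\nu')\big)^p .
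\end{equation}
Taking $\nu=\delta_0$ and $\nu'=P_s(0,\cdot)$ shows that $P_t(0,\cdot)$ is Cauchy for $\bW$ as $t\to\infty$. Its limit $\pi$ is invariant by the Feller property, and $\mathfrak M(\pi)<\infty$ by lower semicontinuity. Taking $\nu=\delta_y$ and $\nu'=\pi$ proves \eqref{eq_main-TV} and \eqref{eq_main-W}.

\emph{Step 3: arbitrary initial states.} Let $y\in\cH$ and $\nu_t:=\Law(\widetilde Y_t)$. By \eqref{eq_moment}, $\mathfrak M(\nu_t)\le C(1+\|y\|)$. We compare $P_{t+s}(y,\cdot)$ with $P_s^*\nu_t$ by \eqref{eq_Feller}, and $P_s^*\nu_t$ with $\pi$ by \eqref{eq_two-law}. For $s\ge1$, this gives
\[
\bW(P_{t+s}(y,\cdot),\pi)\le Ce^{Cs}\|S(t)y\|+C(1+\|y\|)^ps^{-(\gamma\wedge(a/2))}.
\]
Since $\mu(\{0\})=0$, we have $\|S(t)y\|\to0$. Letting $t\to\infty$ and then $s\to\infty$ shows that $P_t(y,\cdot)\to\pi$ weakly. By dominated convergence, every invariant probability measure equals $\pi$.
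\end{proof}

\section{Convergence to the Gibbs measure for the generalized Langevin equation}\label{sec_GLE}

We now consider \eqref{eq_GLE} in $\bR^n$. If $\nabla U$ is Lipschitz, it has a unique continuous solution for each continuous path $G$.

\begin{theo}\label{theo_GLE}
Let $\alpha\in(0,1)$. Suppose that $\nabla U$ is Lipschitz and $\langle\nabla U(x),x\rangle\ge c|x|^2-C$. Let $\mathfrak g$ be the probability measure with density proportional to $e^{-U}$.
\begin{itemize}
\item[(i)] If $X_0$ has law $\mathfrak g$ and is independent of $G$, then the solution of \eqref{eq_GLE} is strictly stationary. Denote its law on $C([0,\infty);\bR^n)$ by $\bfQ^{\mathfrak g}$.
\item[(ii)] For every $X_0=x_0\in\bR^n$ and $t\ge1$,
\[
\TV\big(\Law(X_t),\mathfrak g\big)\le\TV\big(\Law(X_{t+\cdot}),\bfQ^{\mathfrak g}\big)\le C(1+|x_0|)\,t^{-\alpha/2}.
\]
\item[(iii)] For $n=1$, $U(x)=x^2/2$ and $x_0=1$, we have $\TV(\Law(X_{t+\cdot}),\bfQ^{\mathfrak g})\ge ct^{-\alpha/2}$ for $t\ge1$.
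\end{itemize}
\end{theo}

The potential grows at least quadratically, so $\mathfrak g$ is well defined and has all moments. The proof of (i) makes rigorous the Markovian embedding suggested by the heat bath model \cite{Zw73} and discussed formally in \cite{LiLiLu17}. Assertion (ii) does not follow from Theorem \ref{theo_main}, because the noise kernel remains non-integrable after the transformation \eqref{eq_resolvent}. The additional difficulty is that each failed attempt leaves a slowly decaying trace in the noise. We control these traces by making the pauses much longer than the attempts.

\begin{proof}[Proof of Theorem \ref{theo_GLE} (i) and (iii)]
We have $k_\alpha(t)=\int_0^\infty e^{-\theta t}\,\mathfrak n(\mathrm d\theta)$ with $\mathfrak n(\mathrm d\theta)=\pi^{-1}\sin(\pi\alpha)\,\theta^{-\alpha}\dd\theta$. For $1\le i\le N^2$, put $\theta_i:=i/N$ and $m_i:=\mathfrak n((\frac{i-1}N,\frac iN])$. Then $K^N(t):=\sum_im_ie^{-\theta_it}$ satisfies $0\le K^N\le k_\alpha$ and converges to $k_\alpha$ pointwise, hence in $L^1_\loc$. With independent Brownian motions $W^i$ and a time-independent variable $\zeta\in\bR^n$, consider
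\[
\mathrm dY^i_t=-\theta_iY^i_t\dd t-\nabla U(X^N_t)\dd t+\sqrt{2/m_i}\dd W^i_t,\qquad X^N_t:=\zeta+\sum_im_iY^i_t .
\]
The drift of $Y^i$ is $-m_i^{-1}\nabla_{y_i}H$, where
\[
H(\zeta,y):=U\Big(\zeta+\sum_im_iy_i\Big)+\frac12\sum_im_i\theta_i|y_i|^2 .
\]
For each $\zeta$, this is a gradient diffusion with Lipschitz drift, so it preserves $e^{-H(\zeta,y)}\dd y$. Start $(\zeta,Y_0)$ from the probability measure proportional to $e^{-H}\dd\zeta\dd y$. Then $X^N$ is stationary. The change of variables $\zeta\mapsto\zeta+\sum_im_iy_i$ shows that $X_0^N$ and the $Y_0^i$ are independent, with laws $\mathfrak g$ and $N(0,(m_i\theta_i)^{-1}I)$.

The processes $O^i_t:=e^{-\theta_it}Y_0^i+\sqrt{2/m_i}\int_0^te^{-\theta_i(t-s)}\dd W_s^i$ are therefore stationary Ornstein--Uhlenbeck processes, independent of each other and of $X^N_0$, and
\[
X^N=X_0^N-K^N*\nabla U(X^N)+G^N,\qquad G_t^N:=\sum_im_i(O_t^i-O_0^i).
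\]
The coordinates of $G^N$ are independent centered Gaussian processes with stationary increments and variance $2\int_0^tK^N$. This variance is bounded by $2t^\alpha/\Gamma(1+\alpha)$ and converges to it. By Kolmogorov's tightness criterion, $G^N\to G$ in law in $C([0,\infty);\bR^n)$. By Skorokhod's theorem, we may assume that the convergence is almost sure and that $X_0^N=X_0$. Then, on $[0,T]$,
\[
|X^N-X|\le\sup_{[0,T]}|G^N-G|+\|k_\alpha-K^N\|_{L^1(0,T)}\sup_{[0,T]}|\nabla U(X)|+C\,k_\alpha*|X^N-X| .
\]
The fractional Gronwall inequality gives $X^N\to X$ locally uniformly. Hence $X$ is stationary, which proves (i).

Put $Z:=G-R_\alpha*G$. For $U(x)=|x|^2/2$, \eqref{eq_resolvent} gives $X=X_0e_\alpha+Z$. If $\xi\sim N(0,I)$ is independent of $G$, then by (i),
\begin{equation}\label{eq_linear}
\overline X:=\xi e_\alpha+Z\quad\text{is a stationary centered Gaussian process with}\quad\bE\big[\overline X_t\overline X_0^\top\big]=e_\alpha(t)I .
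\end{equation}
In the setting of (iii), the means of $\int_t^{2t}X_r\dd r$ and $\int_t^{2t}\overline X_r\dd r$ differ by $\int_t^{2t}e_\alpha\ge ct^{1-\alpha}$. Both variances are at most $2t\int_0^te_\alpha\le Ct^{2-\alpha}$. Thus (iii) follows from \eqref{eq_Gauss}.
\end{proof}

For the proof of (ii), put
\[
b:=-\nabla U,\qquad\alpha':=\frac{1+\alpha}2,\qquad\delta:=\frac{1-\alpha}2=\alpha'-\alpha=1-\alpha',\qquad\varphi(t):=(1+t)^{\alpha/2}.
\]
By the Mandelbrot--Van Ness representation \cite{MaVa68}, $G=g+\sigma_0\,k_{\alpha'}*\mathrm dW$, where $\sigma_0>0$ is a constant and $g$ is a continuous process independent of $W$. We regard $g$ as $\cF_0$-measurable. Then \eqref{eq_GLE} is the SVE \eqref{eq_SVE} with $K_b=k_\alpha I$, $K_\sigma=k_{\alpha'}I$, $\sigma=\sigma_0I$ and $x=x_0+g$. For $h\in C^1(0,\infty)$, put
\[
|h|_\flat:=\sup_{r\ge1/4}\big(|h(r)|+r|h'(r)|\big),\qquad|h|_\sharp:=\|h\|_{L^2(0,1)}+|h|_\flat .
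\]

\begin{lemm}\label{lemm_frac-cost}
The function $v^0:=k_\delta*(\chi h)'$ satisfies $k_{\alpha'}*v^0=\chi h$ and $[v^0]_\varphi\le C|h|_\flat$. The pair $(k_\alpha I,k_{\alpha'}I)$ has property $(\mathrm I_\varphi)$.
\end{lemm}

\begin{proof}
The identity holds because $k_{\alpha'}*k_\delta=1$. With $F=\chi h$, integration by parts gives
\[
v^0(r)=\int_{r/2}^rk_\delta(r-s)F'(s)\dd s+k_\delta(r/2)F(r/2)+\int_0^{r/2}k_\delta'(r-s)F(s)\dd s .
\]
Each term is bounded by $C|h|_\flat r^{-\alpha'}$, and $v^0=0$ on $[0,1/4]$. Since $\alpha'-\frac12=\frac\alpha2$, we obtain $[v^0]_\varphi\le C|h|_\flat$.

For $l\in\{\alpha,\alpha'\}$, we have $|k_l|_\flat<\infty$. Let $L$ be the function $v^0$ which corresponds to $h=k_l$. By scaling, $L_j(r):=2^{(j+1)(1-l+\alpha')}L(2^{j+1}r)$ satisfies $k_{\alpha'}*L_j=\chi_jk_l$ and $[L_j]_\varphi\le4^{j+1}[L]_\varphi$.
\end{proof}

The next lemma is pathwise. Let $X,X'$ be solutions with the same $g$, with initial values $x_0,x_0'$ and driving paths $W,W'$. Suppose that $\sigma_0(W'-W)=\int_0^\cdot w_s\dd s$ for some $w\in L^2_\loc$. Put $D:=X-X'$ and $D^*(s):=\sup_{0<u\le s}u^{-1}\int_{s-u}^s|D_r|\dd r$.

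\begin{lemm}\label{lemm_frac-forward}
Let $\tau\ge2$, and suppose that $w=0$ on $[\tau-1,\tau]$. Then the difference $h$ of the two forcing terms \eqref{eq_forward} at time $\tau$ satisfies
\[
|h|_\sharp\le C\Big\{|x_0-x_0'|+\|D^*\|_{L^2(\tau-1,\tau)}+\int_0^{\tau-1}(\tau-1-s)^{-\delta}|w_s|\dd s\Big\}.
\]
\end{lemm}

\begin{proof}
Let $f:=b(X)-b(X')$. Choose $\tau'\in[\tau-1,\tau]$ with $D^*(\tau')\le\|D^*\|_{L^2(\tau-1,\tau)}$. Then
\[
h(r)=\overline h(r+\tau-\tau')+\int_{\tau'}^\tau k_\alpha(\tau+r-s)f_s\dd s,
\]
where
\[
\overline h(r):=D_0+\int_0^{\tau'}\big\{k_\alpha(\tau'+r-s)f_s-k_{\alpha'}(\tau'+r-s)w_s\big\}\dd s .
\]
Since $|f|\le C|D|\le CD^*$, the integral over $[\tau',\tau]$ has $|\cdot|_\sharp$-norm at most $C\|D^*\|_{L^2(\tau-1,\tau)}$. It remains to bound $|\overline h(r)|+r|\overline h{}'(r)|$ for all $r>0$.

For $r,u>0$, define
\[
\Pi(r,u):=\frac{\sin\pi\alpha}\pi\,\frac{(r/u)^\alpha}{r+u},\qquad\Theta(r,u):=\int_0^rk_\alpha(r-s)k_\delta(s+u)\dd s=r^\alpha\int_0^1k_\alpha(1-s)k_\delta(rs+u)\dd s .
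\]
The function $\Pi(r,\cdot)$ is a decreasing probability density. The beta integral
\[
\int_0^s\frac{u^{-\alpha}(s-u)^{\alpha-1}}{r+u}\dd u=\frac\pi{\sin\pi\alpha}\,r^{-\alpha}(r+s)^{\alpha-1}
\]
shows that
\begin{equation}\label{eq_Poisson}
k_\alpha(r+s)=\int_0^s\Pi(r,u)k_\alpha(s-u)\dd u .
\end{equation}
Direct differentiation gives $|r\partial_r\Pi|\le\Pi$ and $|r\partial_r\Theta|\le\Theta$. Since $k_\alpha*k_\delta=k_{\alpha'}$, we also have $\Theta(r,u)\le k_{\alpha'}(r+u)\le Cu^{-\delta}$.

Let $\overline w:=k_\delta*(w\one_{[0,\tau']})$. Then $D=D_0+k_\alpha*(f-\overline w)$ on $[0,\tau']$, and
\[
\overline h(r)=D_0+\int_0^{\tau'}k_\alpha(\tau'+r-s)(f_s-\overline w_s)\dd s-\int_0^rk_\alpha(r-s)\overline w_{\tau'+s}\dd s .
\]
Inserting \eqref{eq_Poisson} and using Fubini's theorem, we obtain
\[
\overline h(r)=D_0\int_{\tau'}^\infty\Pi(r,u)\dd u+\int_0^{\tau'}\Pi(r,u)D_{\tau'-u}\dd u-\int_0^{\tau'}\Theta(r,\tau'-s)w_s\dd s .
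\]
As $\Pi(r,\cdot)$ is a decreasing probability density, $\int_0^{\tau'}\Pi(r,u)|D_{\tau'-u}|\dd u\le D^*(\tau')$. Therefore
\[
|\overline h(r)|+r|\overline h{}'(r)|\le2|D_0|+2D^*(\tau')+C\int_0^{\tau-1}(\tau'-s)^{-\delta}|w_s|\dd s,
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_GLE} (ii)]
We may assume that $t$ is large. We first compare two initial values with $|x_0-x_0'|\le1$ and $|x_0|,|x'_0|\le t^{\alpha/2}$. We use the construction of Section \ref{subsec_schedule} with the same $g$ for both solutions, with $v^0$ from Lemma \ref{lemm_frac-cost}, and with $m=2/\delta$. The constant $\eta$ is fixed in Step 2.

\emph{Step 1: most times are good.} By \eqref{eq_resolvent}, $X=x_0e_\alpha+Z+R_\alpha*(b(X)+X)$. Lemma \ref{lemm_energy} applies to the drift $b(x)+x$ with $\varsigma=0$ and $\Lambda'=1$. Since $\int_0^te_\alpha^2\le Ct^{1-\alpha}$, it gives $\int_0^t|X|^2\le C(t+\int_0^t|Z|^2)$.

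By \eqref{eq_linear}, $|Z|^2\le2|\overline X|^2+2|\xi|^2e_\alpha^2$. The variable $\int_0^t|\overline X|^2$ has mean $nt$ and variance
\[
2n\int_0^t\int_0^te_\alpha(|r-s|)^2\dd r\dd s\le Ct^{2-\alpha},
\]
while $|\xi|^2\int_0^te_\alpha^2$ has mean at most $Ct^{1-\alpha}$. By the inequalities of Chebyshev and Markov, $\int_0^t|X|^2\le Ct$ outside an event of probability $Ct^{-\alpha}$. The same holds for $X'$. By the Hardy--Littlewood inequality, $\int_0^t(D^*)^2\le Ct$ with probability at least $1-Ct^{-\alpha}$, under any coupling.

Call $\tau$ good if $\|D^*\|_{L^2(\tau-1,\tau)}\le R$. For a large constant $R$, which does not depend on $\eta$, more than $t/8$ times are bad with probability at most $Ct^{-\alpha}$.

\emph{Step 2: the cost of the attempts stays bounded.} Let $h_k$ be the difference of the forcing terms at time $\tau_k$. The process $w$ vanishes outside the attempts. For $j<k$, the $j$th attempt ends at least $\ell_j\ge2$ time units before $\tau_k$. Lemma \ref{lemm_frac-forward} therefore gives
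\[
|h_k|_\sharp\le C_0(1+R)+C_0\sum_{j<k}\ell_j^{-\delta}\int_{\tau_j}^{\tau_j+s_j}|w_s|\dd s .
\]
Since $\sigma$ is constant, Lemmas \ref{lemm_control} and \ref{lemm_frac-cost} show that the control of the $j$th attempt satisfies $[v]_\varphi\le C|h_j|_\sharp$ almost surely. The Cauchy--Schwarz inequality on dyadic intervals, together with $\frac12-\frac\alpha2=\delta$, gives $\int_0^{s_j}|v|\le C_0'|h_j|_\sharp s_j^\delta$. By the last assertion of Lemma \ref{lemm_attempt}, the same bound holds for $\int_{\tau_j}^{\tau_j+s_j}|w|$, whatever the outcome of the attempt. As $(s_j/\ell_j)^\delta\le\eta^\delta j^{-2}$, we obtain
\[
|h_k|_\sharp\le C_0(1+R)+2C_0C_0'\,\eta^\delta\max_{j<k}|h_j|_\sharp .
\]
The constants $C_0,C_0'$ do not depend on $\eta$. Fix $\eta$ with $2C_0C_0'\eta^\delta\le\frac12$. By induction, $|h_k|_\sharp\le2C_0(1+R)$ for every attempt. Hence $c_s\le C(1+s)^{-\alpha/2}$ for every attempt.

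\emph{Step 3: conclusion.} By \eqref{eq_success}, each attempt succeeds with probability at least a constant $\mathfrak p>0$. Let $F=\one_A(X_{t+\cdot})$ and $F'=\one_A(X'_{t+\cdot})$. By \eqref{eq_success-error}, we can take $\delta_k=Ck^{(m+2)\alpha/2}t^{-\alpha/2}$ in Lemma \ref{lemm_schedule}. It follows that $\TV(\Law(X_{t+\cdot}),\Law(X'_{t+\cdot}))\le Ct^{-\alpha/2}$.

For arbitrary $x_0,x_0'$ in the ball of radius $t^{\alpha/2}$, divide the segment between them into steps of length at most $1$. This gives
\[
\TV\big(\Law(X_{t+\cdot}),\Law(X'_{t+\cdot})\big)\le C(1+|x_0|+|x_0'|)\,t^{-\alpha/2}.
\]
If one of the two points lies outside the ball, this inequality is trivial. Integrating it over $x_0'$ with respect to $\mathfrak g$ and using (i) proves (ii).
\end{proof}

\appendix
\section{Appendix}

The following lemma provides the inverse of $K_\sigma$ used in Lemma \ref{lemm_cost}.

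\begin{lemm}\label{lemm_inverse}
Under Assumption \ref{assum_coupling}, there are an integer $N\geq1$ and a function $J:(0,\infty)\to\bR^{n\times n}$ such that
\[
\int_0^\infty(1+t)^\gamma|J(t)|\dd t<\infty\qquad\text{and}\qquad(K_\sigma*J)(t)=\frac{t^{N-1}e^{-t}}{(N-1)!}\,I .
\]
Under the hypotheses of Theorem \ref{theo_exp}, we also have $\int_0^\infty e^{\ep_0t/2}|J(t)|\dd t<\infty$.
\end{lemm}

\begin{proof}
Fix integers $l>\gamma+\frac12$ and $N\ge(l+1)q_0+1$, and put $F(z):=(1+z)^{-N}\widehat K_\sigma(z)^{-1}$. By \eqref{eq_phase}, $F$ belongs to the Hardy space $H^2$ of the right half-plane and is continuous up to the boundary. By the Paley--Wiener theorem, it is the Laplace transform of some $J\in L^2(0,\infty)$, which is real because $F(\overline z)=\overline{F(z)}$. The convolution identity follows by taking Laplace transforms. Under the hypotheses of Theorem \ref{theo_exp}, the same argument on $\{\operatorname{Re}z>-\ep_0\}$ gives $e^{\ep_0t}J\in L^2$, and hence the last assertion.

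It remains to show that the entries of $F(i\,\cdot)$ belong to the algebra $\mathcal A$ of Fourier transforms of functions in $L^1(\bR,(1+|t|)^\gamma\dd t)$. By the Cauchy--Schwarz inequality, $\mathcal A$ contains the Sobolev space $H^l(\bR)$. Choose $\psi,\psi_1\in C_c^\infty(\bR;[0,1])$ with $\psi=1$ on $[-1,1]$ and $\psi_1=1$ on $\operatorname{supp}\psi$.

For $|\xi|\ge1$, all derivatives of $\widehat K_\sigma(i\xi)=\int(i\xi+\theta)^{-1}M_\sigma\dd\mu$ are bounded. Thus the derivatives of its inverse up to order $l$ are $O(|\xi|^{(l+1)q_0})$, and $(1-\psi)F(i\,\cdot)$ has entries in $H^l(\bR)\subset\mathcal A$.

For the low frequencies, we use the weighted Wiener lemma: an element of $\mathbb C\oplus\mathcal A$ with no zero on $\bR\cup\{\infty\}$ is invertible in $\mathbb C\oplus\mathcal A$; see \cite{ReSt00}. The entries of $\widehat K_\sigma(i\,\cdot)$ lie in $\mathcal A$, because $K_\sigma\in L^1_\loc$, \eqref{eq_K-derivative} holds and $\beta-\gamma>1$. Hence $f:=\det\widehat K_\sigma(i\,\cdot)$ lies in $\mathcal A$, and it has no real zero. By the Wiener lemma, $\overline f/(|f|^2+1-\psi_1)\in\mathcal A$, and this function equals $1/f$ on $\operatorname{supp}\psi$. Cramer's rule now shows that $\psi F(i\,\cdot)$ has entries in $\mathcal A$.
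\end{proof}

\end{document}
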